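\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\OO{\mathcal{O}}
\newcommand{\tri}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{A short proof of the structure theorem\\ for sets with few ordinary hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ points in real projective $d$-space, $d\ge4$, any $d$ of them independent, and suppose that at most $K\binom{n-1}{d-1}$ hyperplanes contain exactly $d$ of the points.
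Lin and Swanepoel proved that, for large $n$, such a set is close to a subset of a hyperplane or to a coset on an elliptic normal curve or a rational acnodal curve.
We give a short proof from Euler's formula and standard facts about curves of genus one.
It needs neither induction on the dimension nor the structure theorems in dimensions two and three.
It also improves the bounds: we need only $n\ge Cd^{14}K^2$, and the number of exceptional points is $O(d^8K)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

By the Sylvester--Gallai theorem, a finite set of points in the real plane is either collinear or has an \emph{ordinary line}, that is, a line containing just two of its points.
Melchior \cite{Mel} deduced this from Euler's formula.
Starting from his argument, Green and Tao \cite{GT} showed that a large set with few ordinary lines lies almost entirely on a cubic curve.
Analogues were found in $3$-space by Ball \cite{Ball} and by Lin and Swanepoel \cite{LS3}, and in $4$-space by Ball and Jimenez \cite{BJ}.
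The setting in general dimension is due to Ball and Monserrat \cite{BM}.

\begin{definition}
Let $P\subset\RR\PP^d$ be a finite set, any $d$ points of which span a hyperplane.
A hyperplane $\Pi$ is \emph{ordinary} if $|\Pi\cap P|=d$.
\end{definition}

Lin and Swanepoel \cite[Theorem~1.1]{LS} determined the structure of sets with few ordinary hyperplanes for all $d\ge4$.
We prove their theorem in the following stronger form.
The curves and their groups are recalled in Section~\ref{sec:curves}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $d\ge4$, $K>0$ and $n\ge Cd^{14}K^2$.
Suppose that $P\subset\RR\PP^d$ has $n$ points, any $d$ of which span a hyperplane, and has at most $K\binom{n-1}{d-1}$ ordinary hyperplanes.
Then by adding and removing $O(d^8K)$ points we can turn $P$ into one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
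\item a set contained in a hyperplane;
\item a coset $H\oplus x$ with $(d+1)x\in H$, where $H$ is a finite subgroup of the group of smooth points of an elliptic normal curve or a rational acnodal curve of degree $d+1$.
\end{enumerate}
\end{theorem}

In \cite{LS} the hypothesis is $n\ge C\max\{(dK)^8,d^32^dK\}$ and the error is $O(d2^dK)$.
That statement follows from Theorem~\ref{thm:main}, since $d^8=O(d2^d)$ and
\[
\max\{(dK)^8,d^32^dK\}\ge (dK)^{8/7}(d^32^dK)^{6/7}\ge 2^{6d/7}K^2=\Omega(d^{14}K^2).
\]

\subsection*{Relation to previous work}

The proof in \cite{LS} is an induction on $d$.
Its base is the main theorem of \cite{LS3}, which rests on the intermediate structure theorem of Green and Tao \cite[Proposition~5.3]{GT}.
The inductive step uses three quantitative trisecant lemmas, and rational curves are treated through catalecticant matrices and Sylvester's theorem on binary forms.
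None of these results is used here.

We return instead to the dual arrangement, and borrow three elementary arguments, each of which we prove in full.
The first is the use of Euler's formula to cut a typical line of the arrangement into a few well-behaved segments.
This comes from \cite{Mel,GT}, and was carried to dimensions $3$ and $4$ in \cite{Ball,BJ}.
The second is Ball's use of eight associated points to carry a pencil of quadrics along such a segment \cite[Section~5]{Ball}.
(For continuous analogues in web geometry, going back to Sauer and Bartsch, see Makhul and Swanepoel \cite{MS}.)
The third is that an almost closed subset of a group is nearly a coset, a special case of \cite[Proposition~A.5]{GT} in the spirit of Fournier \cite{Fou}.

Three observations make these arguments sufficient.
First, when $d\ge4$, the local grid structure of the arrangement follows from the fact that four pairwise intersecting edges of a graph form a star (Lemma~\ref{lem:label}).
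Second, the quartic curves cut out by Ball's pencils are then irreducible, and they fit together into one embedding of a plane cubic (Proposition~\ref{prop:run}).
Thus a single segment already produces the curve in the theorem, with its group law.
Third, two such curves have few common points, so one double count shows that a single curve or hyperplane contains nearly all of $P$ (Lemma~\ref{lem:intermediate}).

\section{Notation and tools}\label{sec:tools}

The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute; in particular they do not depend on $d$.
Throughout, $d\ge4$, and $P$ is a set of $n$ points in $\RR\PP^d$, any $d$ of which span a hyperplane, with $N\le K\binom{n-1}{d-1}$ ordinary hyperplanes.
We assume that $P$ does not lie in a hyperplane, as otherwise there is nothing to prove.

\subsection{B\'ezout's theorem and projections}

Curves are complex and projective, and are called \emph{real} if they are defined over $\RR$.
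By B\'ezout's theorem, an irreducible curve of degree $e$ meets a hyperplane not containing it in $e$ points, counted with multiplicity, and meets a different irreducible curve of degree $e'$ in at most $ee'$ points.

For $R\subset P$ with $|R|\le d-2$, \emph{projection from $R$} means projection from the span of $R$ to $\RR\PP^{d-|R|}$.
Any $d-|R|$ points of $P\setminus R$ have independent images.
So the projection is injective on $P\setminus R$, and we denote a point and its image by the same letter.
If $|R|=d-3$, no three of the images are collinear.

\subsection{The dual arrangement}

A hyperplane spanned by points of $P$, viewed as a point of the dual space, is called a \emph{vertex}.
We identify a vertex $v$ with the set of points of $P$ on it.
Two vertices with $d$ common points are equal.

For a $(d-1)$-subset $T$ of $P$, the hyperplanes containing $T$ form a line $T^*$ of the dual space.
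As $v$ ranges over the vertices on $T^*$, the sets $v\setminus T$ partition $P\setminus T$.
There are at least two such vertices, and they cut $T^*$ into arcs called \emph{edges}.
The two ends of an edge are \emph{neighbours}.
For a $(d-2)$-subset $S$ of $P$, the hyperplanes containing $S$ form a real projective plane $S^*$.
The lines $(S\cup\{p\})^*$, $p\in P\setminus S$, are distinct and not all concurrent, so they cut $S^*$ into polygons called \emph{faces}.

\begin{definition}
A vertex is \emph{regular} if it and each of its neighbours have exactly $d+1$ points, and every face at it is a triangle.
It is \emph{good} if it and all its neighbours are regular, and \emph{bad} otherwise.
\end{definition}

\begin{lemma}\label{lem:euler}
On average over all $(d-1)$-subsets $T$ of $P$, the line $T^*$ contains $O(d^4K)$ irregular vertices and $O(d^6K)$ bad vertices.
\end{lemma}

\begin{proof}
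In a plane $S^*$, let $k_v=|v|-d+2$ be the number of lines through the vertex $v$, and let $k_f\ge3$ be the number of sides of the face $f$.
The number of edges is $\sum_vk_v=\frac12\sum_fk_f$, so Euler's formula $V-E+F=1$ reads
\[ \sum_v(k_v-3)+\sum_f(k_f-3)=-3. \]
The only negative terms come from the $N_S$ ordinary hyperplanes containing $S$, and each equals $-1$.
Since $k\le4(k-3)$ for $k\ge4$,
\begin{equation}\label{eq:euler}
\sum_{k_v\ge4}k_v+\sum_{k_f\ge4}k_f\le4N_S.
\end{equation}

Give each vertex $v$ the weight $\binom{|v|}{d-1}$, the number of lines $T^*$ through it.
It has at most twice that many neighbours.
Sum \eqref{eq:euler} over $S$, using $\sum_SN_S=\binom d2N$ and $\binom{|v|}{d-2}k_v=(d-1)\binom{|v|}{d-1}$.
We find that $O(d^2N)$ vertices lie on non-triangular faces, and that the vertices with more than $d+1$ points have total weight at most $2dN$.
Hence the vertices with $|v|\ne d+1$ have total weight at most $3dN$, and have at most $6dN$ neighbours.

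Every other vertex has weight $\binom{d+1}2$.
So the irregular vertices have total weight $O(d^4N)$.
They have $O(d^4N)$ neighbours, and so the bad vertices have total weight $O(d^6N)$.
Now divide by the number of lines, which is $\binom n{d-1}\ge N/K$.
\end{proof}

We next describe the neighbours of a regular vertex.
The model is a coset on a curve, where one passes to a neighbouring hyperplane by moving one point a step forward and another a step back.

\begin{definition}
A \emph{labelling} of a vertex $v$ with $d+1$ points assigns to each $a\in v$ two points $a^+,a^-\in P\setminus v$, all $2(d+1)$ of them distinct, so that
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item the neighbours of $v$ are exactly the sets $v[a^+b^-]$ with $a,b\in v$ distinct;
\item for distinct $a,b,c\in v$, both $v[a^+c^-]$ and $v[c^+b^-]$ are neighbours of $v[a^+b^-]$.
\end{enumerate}
Here $v[a^+b^-]$ is $v$ with $a$ replaced by $a^+$ and $b$ by $b^-$, and longer brackets are read in the same way.
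\end{definition}

Interchanging all the signs of a labelling gives another labelling.

\begin{lemma}\label{lem:label}
Every regular vertex has a labelling.
\end{lemma}

\begin{proof}
Let $v=\{a_0,\dots,a_d\}$.
These points are dependent and any $d$ of them are independent, so we can represent them by vectors with sum zero.
Regarded as linear forms, the vectors give coordinates $x_0,\dots,x_d$ with $\sum x_i=0$ on an affine chart of the dual space centred at $v$.
The edges leave $v$ in the directions $e_i-e_j$, $i\ne j$, where the $e_i$ are the standard basis vectors.
Let $v_{ij}$ be the neighbour in direction $e_i-e_j$.
It is obtained from $v$ by replacing $\{a_i,a_j\}$ with a pair $M_{ij}\subseteq P\setminus v$.

Let $i,j,k$ be distinct and $S=v\setminus\{a_i,a_j,a_k\}$.
In $S^*$ the six edges at $v$ lead, in cyclic order, to
\[ v_{ij},\ v_{ik},\ v_{jk},\ v_{ji},\ v_{ki},\ v_{kj}. \]
The face between two consecutive edges is a triangle, and its third side lies on a line $(S\cup\{p\})^*$ with $p\notin v$.
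So consecutive vertices in the list are neighbours, and their pairs have a common point $p$.
The pairs are not equal, since these two vertices are distinct and both contain $S$.

For fixed $i$, the $d\ge4$ pairs $M_{ij}$ are therefore distinct and pairwise intersecting.
Pairwise intersecting edges of a graph form a star or a triangle, so these pairs have a common point $a_i^+$.
Likewise, for fixed $j$, the pairs $M_{ij}$ have a common point $a_j^-$.
The two triangles of $S^*$ on the edge $vv_{ij}$ have their third sides on $(S\cup\{a_i^+\})^*$ and $(S\cup\{a_j^-\})^*$.
These lines differ, because three lines of $S^*$ pass through $v_{ij}$.
Hence $M_{ij}=\{a_i^+,a_j^-\}$, which gives (L1) and (L2).

It remains to see that the labels are distinct.
We know that $a_i^+\ne a_j^-$.
Also $a_i^+\ne a_j^+$ as $M_{ik}\ne M_{jk}$, and similarly $a_i^-\ne a_j^-$.
Finally, if $a_i^+=a_i^-$, then $v_{ij}$ and $v_{ji}$ share $d$ points and coincide.
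Their line then has only two vertices, so $P\setminus v=M_{ij}$, contradicting $M_{ik}\ne M_{ij}$.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $v$ be a labelled vertex, and suppose that $w=v[a^+b^-]$ is regular.
Then $w$ has a labelling in which $(a^+)^-=a$ and $(b^-)^+=b$, and every $c\in v\cap w$ has the same labels as at~$v$.
\end{lemma}

\begin{proof}
Put $p=a^+$ and $q=b^-$.
Take a labelling of $w$ and write its signs as subscripts.
Since $v$ is a neighbour of $w$, after interchanging the signs if necessary we have $\{a,b\}=\{p_-,q_+\}$.
Let $c\in v\cap w$.
The neighbour $v[a^+c^-]$ of $w$ replaces $q,c$ with $b,c^-$, so $\{b,c^-\}$ is $\{q_+,c_-\}$ or $\{q_-,c_+\}$.
As the labels at $w$ are distinct, this forces $b=q_+$, and then $c^-=c_-$ and $a=p_-$.
In the same way, the neighbour $v[c^+b^-]$ gives $c^+=c_+$.
\end{proof}

Let $v_1,\dots,v_\ell$ be distinct regular vertices that are consecutive on a line $T^*$.
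Applying Lemma~\ref{lem:transport} repeatedly, we can write $v_i=T\cup\{p_i,q_i\}$ and label these vertices so that the labels $t^\pm$ of each $t\in T$ do not depend on $i$, and
\begin{equation}\label{eq:run}
p_i^+=p_{i+1},\qquad q_i^-=q_{i+1},\qquad p_{i+1}^-=p_i,\qquad q_{i+1}^+=q_i\qquad(1\le i<\ell).
\end{equation}
In particular, no $t^\pm$ lies on any $v_i$, so the points $t,t^+,t^-,p_i,q_i$ are all distinct.

\begin{corollary}\label{cor:K}
Every line $T^*$ contains an irregular vertex, and $K=\Omega(d^{-4})$.
\end{corollary}

\begin{proof}
If all vertices on $T^*$ were regular, then $t^+$ would lie on none of them, although they cover~$P$.
The bound on $K$ now follows from Lemma~\ref{lem:euler}.
\end{proof}

\section{Curves of degree $d+1$}\label{sec:curves}

In this section we show that the points of seven or more consecutive good vertices lie on one curve of degree $d+1$.
We need the following standard consequence of the Riemann--Roch theorem.
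See \cite[Corollary~IV.3.2 and Exercise~IV.1.9]{Har}, and \cite[Theorem~1.1]{CFHR} for very ampleness on singular curves.

\begin{prop}\label{prop:RR}
On a reduced irreducible curve of arithmetic genus $1$, the sections of a line bundle of degree $e\ge3$ form a space of dimension $e$, and they embed the curve in $\CC\PP^{e-1}$ as a curve of degree $e$.
\end{prop}

Plane cubics have arithmetic genus $1$, as do complete intersections of two quadrics in $\CC\PP^3$.
If such an intersection is reduced and irreducible, and $s$ is a smooth point of it, then Proposition~\ref{prop:RR} applied to $\OO(1)(-s)$ shows that projection from $s$ extends to an isomorphism onto a plane cubic.

\begin{definition}
A \emph{normal curve} is the image $\delta\subset\CC\PP^d$ of an irreducible real plane cubic under the embedding given by a real basis of sections of a real line bundle of degree $d+1$.
It is an \emph{elliptic normal curve} if the cubic is smooth, and a \emph{rational acnodal curve} if the cubic has an acnode.
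We write $\delta^*$ for the set of smooth points of $\delta$.
\end{definition}

The group law of the cubic identifies $\delta^*$, once an identity is chosen, with the group of line bundles of degree zero \cite[Section~II.6]{Har}.
This group is $(\RR/\ZZ)^2$, $\CC^*$ or $\CC$, so it is divisible.
Since the hyperplane sections of $\delta$ form a complete linear system, we can therefore choose the identity so that, for $a_0,\dots,a_d\in\delta^*$,
\begin{equation}\label{eq:group}
\text{the divisor $a_0+\dots+a_d$ is a hyperplane section}\iff a_0\oplus\dots\oplus a_d=0.
\end{equation}
(We take the identity to be real whenever possible.
For the curves in Theorem~\ref{thm:main} this can fail only if $d$ is odd and the real locus has two components.
The coset that we find always consists of real points.)
The real points of $\delta^*$ form a coset of a subgroup $G_\delta$.
If $\delta$ is neither elliptic nor acnodal, then the cubic has a cusp or a crunode, and $G_\delta$ is isomorphic to $\RR$ or $\RR\times\ZZ_2$ \cite[Section~2]{GT}.

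We first work in $3$-space, following Ball \cite[Section~5]{Ball}.

\begin{lemma}\label{lem:eight}
Let $p,q,s,t$ be distinct points of a good labelled vertex $v$, and project from the other points of $v$.
A quadric through $p,q,s,t,p^-,q^+,s^+,s^-$ also contains $p^+,q^-,t^+,t^-$.
\end{lemma}

\begin{proof}
Let $a,b,c,e$ be $p,q,s,t$ in any order.
We claim that a quadratic form $Q$ vanishing at $a,b,c,e$ and at three of $a^+,b^+,c^-,e^-$ vanishes at the fourth.

Since $v[a^+c^-]$ is regular, Lemma~\ref{lem:transport} shows that $v[a^+b^+c^-e^-]$ is a vertex.
So $a^+,b^+,c^-,e^-$ are coplanar.
Let $Q_1$ and $Q_2$ be equations of the pairs of planes
\[ v[a^+c^-]\cup v[b^+e^-]\qquad\text{and}\qquad v[a^+e^-]\cup v[b^+c^-]. \]
Both vanish at all eight points.
On the plane $v$ they define the line pairs $be\cup ac$ and $bc\cup ae$, which span the pencil of conics through $a,b,c,e$.
Hence $Q=\alpha Q_1+\beta Q_2+\lambda\mu$, where $\alpha,\beta$ are scalars, $\lambda$ is an equation of $v$, and $\mu$ is a linear form.
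Now $\mu$ vanishes at three of $a^+,b^+,c^-,e^-$, and so on their plane.
This proves the claim.

Apply the claim in turn to the triples $q^+s^+p^-$, $q^+p^-s^-$, $q^+s^-t^-$ and $s^+t^+p^-$.
It gives $t^-$, $t^+$, $p^+$ and $q^-$.
\end{proof}

For the rest of the section, $v_1,\dots,v_\ell$ are distinct good vertices that are consecutive on a line $T^*$, labelled as in \eqref{eq:run}, and $\ell\ge7$.

\begin{lemma}\label{lem:quartic}
Let $s,t\in T$ be distinct, and project from $T\setminus\{s,t\}$.
Then $s$, $t$ and all the $p_i,q_i$ are smooth points of a reduced irreducible quartic curve $\delta_{st}$ that is the complete intersection of two real quadrics.
\end{lemma}

\begin{proof}
Quadratic forms in four variables form a space of dimension $10$, so two independent real ones vanish at $p_1,q_1,s,t,p_1^-,q_1^+,s^+,s^-$.
Let $\delta_{st}$ be the intersection they define.
By Lemma~\ref{lem:eight}, \eqref{eq:run} and induction on $i$, it contains $p_i,q_i,s,t$ and their eight labels, for every $i$.

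For distinct $i,j,k$, consider the planes $v_i$, $v_j[s^+t^-]$ and $v_k[s^-t^+]$.
They meet the projection of $P$ in three disjoint quadruples, all on $\delta_{st}$.
No quadric of our pencil contains one of these planes, because its other component would have to equal both of the remaining two.
So on each plane the pencil restricts to the full pencil of conics through four points, no three collinear.
That is, each plane meets $\delta_{st}$ transversally in exactly its four points.
It follows that $\delta_{st}$ is a curve of degree $4$, smooth at these points, and that a component of degree $e$ contains $3e$ of them.
In particular the complete intersection $\delta_{st}$ is reduced, and it contains no line.
Thus it is irreducible or the union of two conics.

Suppose that $\delta_{st}$ is the union of two conics.
The plane of either conic contains at least six points of $P$.
So a plane with exactly four points of $P$, all on $\delta_{st}$, has at most two, and hence exactly two, on each conic.
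Let $p_i$ and $a$ be the two points of $v_i$ on one of the conics.
The plane $v_i[p_i^+a^-]$ retains the two points on the other conic, so $p_{i+1}=p_i^+$ lies on the same conic as $p_i$.
We conclude that
\begin{equation}\label{eq:conic}
\text{if $\delta_{st}$ is reducible, then $p_1,\dots,p_\ell$ lie on one of its conics.}
\end{equation}

Since $d\ge4$, there is a third point $r\in T$.
In the projection from $T\setminus\{t\}$, the seven points $p_1,\dots,p_7$ lie on a conic or a line by \eqref{eq:conic}, so they do not lie on an irreducible cubic.
Hence $\delta_{rt}$ is reducible too, and by symmetry so is $\delta_{rs}$.
Now \eqref{eq:conic} gives three hyperplanes of $\RR\PP^d$ through all the $p_i$, containing $T\setminus\{s,t\}$, $T\setminus\{r,t\}$ and $T\setminus\{r,s\}$ respectively.
They share the $d$ points of $(T\setminus\{r,s,t\})\cup\{p_1,\dots,p_4\}$, so they are equal.
This hyperplane contains $T$, $p_1$ and $p_2$, which contradicts $v_1\ne v_2$.
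\end{proof}

\begin{prop}\label{prop:run}
There is a normal curve $\delta$ with $v_1\cup\dots\cup v_\ell\subset\delta^*$.
\end{prop}

\begin{proof}
Let $X$ be the set of all $p_i$ and $q_i$, so $|X|\ge14$.
Choose real homogeneous coordinates $x$, $y$ and $z_s$ ($s\in T$) such that $z_s$ is the only non-zero coordinate of $s$.
Fix $t\in T$.

For $s\in T\setminus\{t\}$, projection from $s$ maps $\delta_{st}$ isomorphically onto an irreducible real cubic in the plane with coordinates $x,y,z_t$.
These cubics all contain $X$, so by B\'ezout's theorem they are one curve $\gamma$.
Let $u_s\in\gamma$ be the smooth real point corresponding to $s\in\delta_{st}$.
It is not in $X\cup\{t\}$.
The inverse isomorphism has the form
\[ [x,y,z_t,\zeta_s]\colon\gamma\to\delta_{st}, \]
where $\zeta_s$ is a real rational section of $\OO_\gamma(1)$.
The only pole of $\zeta_s$ is a simple pole at $u_s$, because the only common zero of $x,y,z_t$ on $\delta_{st}$ is a simple zero at $s$.

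We claim that the points $u_s$ are distinct.
Suppose that $u_r=u_s$ with $r\ne s$.
One of the quadrics defining $\delta_{rs}$ does not contain the line $rs$.
As it passes through $r$ and $s$, it has an equation
\[ z_rz_s+\lambda(x,y)z_r+\mu(x,y)z_s+\kappa(x,y)=0. \]
Substituting $\zeta_r,\zeta_s$ for $z_r,z_s$ on the left gives a rational section of $\OO_\gamma(2)$ with a double pole at $u_s$ and no other pole.
This section has $6+2=8$ zeros.
But it vanishes on $X$, a contradiction.

Consequently $x,y,z_t$ and the $d-2$ sections $\zeta_s$ are linearly independent sections of the line bundle $\OO_\gamma(1)(\sum_su_s)$, which has degree $d+1$.
By Proposition~\ref{prop:RR} they form a basis, and so embed $\gamma$ as a normal curve $\delta$.
This embedding sends the projection of each point of $X\cup\{t\}$ back to that point.
It sends $u_s$ to $s$, since $\zeta_s$ alone has a pole there.
All these points of $\gamma$ are smooth by Lemma~\ref{lem:quartic}.
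\end{proof}

\section{Structure theorem}\label{sec:proof}

From now on $n\ge Cd^{14}K^2$, with $C$ large.
We first find the hyperplane or curve, and then the coset.

\begin{lemma}\label{lem:intermediate}
All but $O(d^8K)$ points of $P$ lie in one hyperplane, or in $\delta^*$ for one normal curve~$\delta$.
\end{lemma}

\begin{proof}
Call a subset of $P$ a \emph{block} if it is the intersection of $P$ with a hyperplane, or with $\delta^*$ for a normal curve $\delta$.
Two different blocks share at most $D:=(d+1)^2$ points, by B\'ezout's theorem and because any $d$ points of $P$ span a hyperplane.

Let $b(T)$ be the number of bad vertices on $T^*$, which is positive by Corollary~\ref{cor:K}.
They divide the good vertices on $T^*$ into at most $b(T)$ runs.
Every vertex is a block, and by Proposition~\ref{prop:run} the points of a run of seven or more vertices lie in one block.
Hence \emph{$P$ is covered by at most $7b(T)$ blocks, each of which contains $T$.}
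By Lemma~\ref{lem:euler}, the average $L$ of $7b(T)$ is $O(d^6K)$.

Let $A$ be a largest block and $m=|A|$, so that $m\ge n/L$.
If $T\not\subseteq A$, then every block containing $T$ has at most $D$ points in $A$, so $7b(T)\ge m/D$.
The proportion of sets $T$ with $T\not\subseteq A$ is at least $(n-m)/n$.
Therefore
\[ \frac{n-m}{n}\cdot\frac mD\le L. \]
Since $m\ge n/L$, this gives $n-m\le DL^2=O(d^{14}K^2)$, and so $m\ge n/2$.
The same inequality now gives $n-m\le2DL=O(d^8K)$.
\end{proof}

The next lemma is the special case of \cite[Proposition~A.5]{GT} mentioned in the introduction.

\begin{lemma}\label{lem:additive}
Let $A$ be a set of $m$ elements of an abelian group, let $c$ be an element of the group, and let $0<k\le m/100$.
If $c\ominus a\ominus b\in A$ for all but at most $km$ pairs $(a,b)\in A^2$, then $|A\tri(H\oplus x)|\le17k$ for some coset $H\oplus x$ of a finite subgroup $H$.
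\end{lemma}

\begin{proof}
Put $f(h)=|(A\oplus h)\setminus A|$ and $g(a)=|(A\oplus a)\setminus(c\ominus A)|$.
Since $|U\setminus V|$ is a translation-invariant metric on sets of size $m$, the function $f$ is even and subadditive, and $f(a\ominus a')\le g(a)+g(a')$.
By hypothesis $\sum_{a\in A}g(a)\le km$, so $A_0=\{a\in A:g(a)\le4k\}$ has at least $3m/4$ elements.

Let $H=\{h:f(h)<m/2\}$.
If $h\in H$, then $|A\cup(A\oplus h)|<3m/2$, so $A_0$ meets $A_0\oplus h$, and hence $f(h)\le8k$.
As $16k<m/2$, it follows that $H$ is a subgroup.
Moreover,
\[ (m-8k)|H|\le\sum_h|A\cap(A\oplus h)|=m^2, \]
so $|H|\le m+9k$.
All but at most $4k$ elements $a\in A$ have $g(a)<m/4$, and these lie in one coset of $H$.
That coset omits at most $4k$ elements of $A$, and so has at most $13k$ elements outside $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:intermediate}, either (i) holds or there is a normal curve $\delta$ such that $A=P\cap\delta^*$ has $m$ points with $n-m=O(d^8K)$.
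Assume the latter, and put $k=d^2+2dK+2(n-m)$.
By Corollary~\ref{cor:K} we have $k=O(d^8K)$ and $n=\Omega(Cd^{10}K)$.
So, for large $C$, we have $100dk\le m$, and in particular $n^{d-1}\le2m^{d-1}$.

For $(a_1,\dots,a_d)\in A^d$, put $a_0=\ominus(a_1\oplus\dots\oplus a_d)$.
We claim that $a_0\in A$ for all but at most $km^{d-1}$ tuples.
At most $d^2m^{d-1}$ tuples have a repeated entry.
Any other tuple spans a hyperplane, which by \eqref{eq:group} meets $\delta$ only in $a_0,\dots,a_d$.
If $a_0\notin A$, this hyperplane is ordinary or contains a point $p\in P\setminus A$.
The first case accounts for at most $d!\,N\le dKn^{d-1}\le2dKm^{d-1}$ tuples.
The second accounts for at most $2(n-m)m^{d-1}$, since $p,a_1,\dots,a_{d-1}$ determine the hyperplane and leave at most two choices for $a_d$.
This proves the claim.

By averaging we can fix $a_3,\dots,a_d$ so that Lemma~\ref{lem:additive} applies with $c=\ominus(a_3\oplus\dots\oplus a_d)$.
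It gives a coset with $|A\tri(H\oplus x)|\le17k$.
Now choose $(a_1,\dots,a_d)\in A^d$ uniformly at random.
Each of $a_0,\dots,a_d$ takes any given value with probability at most $1/m$.
So the probability that one of them lies outside $H\oplus x$ is at most $(k+17(d+1)k)/m<1$.
Thus some $d+1$ elements of $H\oplus x$ sum to zero, which means that $(d+1)x\in H$.

Finally, more than half of $H\oplus x$ lies in $A$, so every element of $H$ is a difference of real points.
Hence $H\subseteq G_\delta$, and $H\oplus x$ consists of real points.
Since $|H|>2$, the group $G_\delta$ is neither $\RR$ nor $\RR\times\ZZ_2$.
So $\delta$ is elliptic or acnodal, and (ii) holds.
\end{proof}

\end{document}
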